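\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exem}[prop]{Example}

\newcommand{\ol}{\overline}
\newcommand{\M}{\mathcal M}
\newcommand{\En}{\mathcal E}
\newcommand{\Ex}{\mathbb E}
\newcommand{\avol}{\widehat{\mathrm{vol}}}
\DeclareMathOperator{\dist}{dist}

\title{Equidistribution and generic differentiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a single, arbitrarily small perturbation of the metric at one archimedean place makes small points equidistribute at every place, simultaneously for all Hermitian line bundles with big generic fibre. No hypothesis on the value of the essential minimum is needed. The proof rests on a dichotomy: when small points do not equidistribute, they have a continuum of pairwise singular limit measures.
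\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The variational principle of Szpiro, Ullmo and Zhang \cite{SUZ} finds the limit distribution of points of small height by perturbing a metric. In \cite{Ch08}, Chen recast it as a differentiability statement, and asked where the asymptotic maximal slope $\widehat\mu_{\max}^\pi$ is differentiable. This article is about the size of that domain, and about what happens outside it.

Let $K$ be a number field and $X$ a smooth, projective, geometrically connected $K$-variety of dimension $d\geqslant1$. For $x\in X(\ol K)$ and a place $v$, let $\eta_{x,v}$ be the uniform probability measure on the Galois orbit of $x$ in $X_v^{\mathrm{an}}$. Fix an archimedean place $\sigma$, and write $C^0$ and $C^\infty$ for the spaces of continuous and of smooth real functions on $X_\sigma(\mathbb C)$. If $\sigma$ is real, functions and measures are taken invariant under complex conjugation unless otherwise stated. Given an adelic line bundle $\ol L$ with continuous metrics and $f\in C^0$, we denote by $\ol L+f$ the bundle whose metric at $\sigma$ is rescaled so that
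\[h_{\ol L+f}(x)=h_{\ol L}(x)+\int f\,d\eta_{x,\sigma}.\]

Suppose that $L$ is big. The \emph{essential minimum} $\mu(\ol L)$ is the least possible limit of $h_{\ol L}$ along a generic sequence, and a generic sequence attaining it is called \emph{small}. Small generic sequences always exist. We say that $\ol L$ has the \emph{equidistribution property} if $h_{\ol M}(x_n)$ converges for every small generic sequence $(x_n)$ and every adelic line bundle $\ol M$. By interleaving two sequences, one sees that the limit does not depend on $(x_n)$. In particular, at every place $v$ the measures $\eta_{x_n,v}$ then converge to a measure depending only on $\ol L$ and $v$. If the property fails, we call $\ol L$ \emph{exceptional}.

The theorems of Szpiro--Ullmo--Zhang, Yuan \cite{Yu08}, Berman--Boucksom \cite{BB} and Chen \cite[\S5.2]{Ch08} require the heights to converge to an explicit lower bound for $\mu(\ol L)$. In \cite{Ch08} this is the normalized arithmetic volume, and it is explained there why the hypothesis is very restrictive. Since then, Balla\"y \cite{Ba} and Qu--Yin \cite{QY} have proved that $\mu=\widehat\mu_{\max}^\pi$, and Burgos Gil, Philippon, Rivera-Letelier and Sombra \cite{BPRS} have settled the semipositive toric case, where exceptional bundles occur. Balla\"y and Sombra \cite{BS} have found a general sufficient condition for the equidistribution property. It involves the exact value of $\mu(\ol L)$, which is rarely known (see \cite{BMQS}).

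Our first result has no such hypothesis. By a \emph{compact family} we mean a set of adelic metrics on one big line bundle which is compact for the uniform distance \eqref{distance}.

\begin{theo}\label{A}
Let $\mathcal C$ be a countable union of compact families.
\begin{enumerate}[1)]
\item For every $f$ in a dense $G_\delta$ subset of $C^0$, all the bundles $\ol L+f$ with $\ol L\in\mathcal C$ have the equidistribution property.
\item If each of the families has finite Hausdorff dimension, the same holds for every $f$ in a dense $G_\delta$ subset of $C^\infty$.
\end{enumerate}
\end{theo}

By Ascoli's theorem and the countability of $K$, part 1) applies to the set of \emph{all} Hermitian line bundles with big generic fibre, on all integral models of $X$, with smooth or merely H\"older continuous metrics. One function $f$ serves for all of them. Part 2) applies to the metrics induced by arbitrary Fubini--Study metrics, and to N\'eron--Tate heights. For comparison, Mazur's theorem on convex functions gives generic differentiability for countably many bundles, and only in the directions in which one perturbs. The perturbation cannot be omitted, and in part 1) it cannot be taken smooth (Example \ref{example}).

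Theorem \ref{A} comes from a property of all exceptional bundles, which is also an equidistribution criterion. Call \emph{limit measure} of $\ol L$ any weak limit of $(\eta_{x_n,\sigma})$ with $(x_n)$ small and generic.

\begin{theo}\label{B}
Let $\ol L$ be an adelic line bundle with $L$ big. Its limit measures form a compact convex set. If $\ol L$ is exceptional then, for every probability measure $\lambda$, the limit measures singular to $\lambda$ form a dense $G_\delta$ subset of it, and there is a Cantor set of pairwise singular limit measures.
\end{theo}

Thus one need not prove that the limit measure is unique. It is enough to find a measure $\lambda$ to which no limit measure is singular. Finally, the differentiability method reaches a dense subset of all possible limit distributions.

\begin{theo}\label{C}
Let $L$ be big, and let $(x_n)$ be a generic sequence with $h_{\ol L}(x_n)$ bounded and $\eta_{x_n,\sigma}\to m$. There are $f_k\in C^\infty$ such that each $\ol L+f_k$ has the equidistribution property and its limit measure tends to $m$ as $k\to\infty$. If $(x_n)$ is small, one can take $f_k\to0$ in $C^\infty$.
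\end{theo}

The convexity in Theorem \ref{B} also follows from the work of Szachniewicz \cite{Sz}; for algebraic integers, see Smith \cite{Sm} and Orloski--Sardari \cite{OS}. We do not use these results.

The method is as follows. The arithmetic Hodge index theorem attaches to an exceptional bundle a closed positive current of bidimension $(1,1)$, together with a measure $m$ of finite energy for this current. Functions of bounded energy do not detect random oscillations at a fine scale. It follows that a random fine reweighting of $m$ is close, in total variation, to a limit measure. We then construct a random perturbation for which this is impossible.

Section 2 collects the known results that we use. Section 3 studies exceptional bundles. Section 4 proves the first part of Theorem \ref{A}. Section 5 deduces the remaining statements and discusses their limits.

\section{Reminders on adelic line bundles}

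\subsection{Positivity}\label{facts}

We write tensor products additively and allow rational coefficients. Absolute values extend the usual ones on $\mathbb Q$. Heights, volumes and intersection numbers are normalized with the weights $n_v=[K_v:\mathbb Q_v]/[K:\mathbb Q]$. Thus the metric of $\ol L+f$ at $\sigma$ is $e^{-f/n_\sigma}\|\cdot\|_\sigma$, and real numbers are viewed as constant functions. We normalize $dd^c$ by $dd^c\log|z|=\delta_0$. The symbol $\|\cdot\|$ denotes the sup norm for functions and the total variation for measures. The distance between two adelic metrics on $L$ is
\begin{equation}\label{distance}
\|\ol L-\ol L'\|=\sum_v n_v\sup\big|\log(\|\cdot\|_v/\|\cdot\|'_v)\big|,
\end{equation}
and $\mu$ is concave and $1$-Lipschitz for it.

A section is \emph{effective} if its norm is at most $1$ at all places. We write $\ol M\leqslant\ol N$ if a positive multiple of $\ol N-\ol M$ has a nonzero effective section. The essential minimum, the volume, and the intersection with $d$ nef bundles are nondecreasing for this relation. A \emph{modification} is a smooth projective variety with a birational morphism to $X$; we omit pull-backs from the notation. We use the following results, and refer to \cite{Mo} for the passage from Hermitian to adelic line bundles.

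\begin{enumerate}[(R1)]
\item If $L$ is big, then $\mu(\ol L)$ is finite, and $\ol L$ is big as soon as $\mu(\ol L)>0$ \cite{Ba,QY}.
\item The arithmetic volume is a limit. If $\ol D$ is big, then $\avol(\ol D)$ is the supremum of $\ol P^{d+1}$ over the nef $\ol P\leqslant\ol D$ on modifications \cite{Ch10,Yu09}.
\item For nef $\ol P$ and $\ol Q$, one has $\avol(\ol P)=\ol P^{d+1}$ and $\avol(\ol P-\ol Q)\geqslant\ol P^{d+1}-(d+1)\ol P^d\ol Q$ \cite{Yu08}. If $\ol P^{d+1}>0$, then $P$ is big and $\ol P^{d+1}\leqslant(d+1)\mu(\ol P)P^d$ \cite[\S4.3]{Ch08}.
\item If $\ol P$ is nef, $P$ is big, $\ol E$ is integrable and $P^{d-1}E=0$, then $\ol P^{d-1}\ol E^2\leqslant0$ \cite{YZ}.
\item Let $L$ be big and $\mu(\ol L)=0$. Suppose that there are nef $\ol P_k\leqslant\ol L+t_k$ on modifications, and $r_k>0$, such that $P_k-r_kL$ is big and $t_k/r_k\to0$. Then $\ol L$ has the equidistribution property. This is \cite[Theorem 2 and (1.4)]{BS}, applied to $\ol P_k-t_k$.
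\end{enumerate}

The next lemma is a weak form of the orthogonality property of \cite{BDPP,Ch11}.

\begin{lemm}\label{orth}
If $\ol D$ is big, there is a nef $\ol P\leqslant\ol D$ on a modification with $\ol P^{d+1}>0$ and $\ol P^d\ol D\leqslant2\ol P^{d+1}$.
\end{lemm}
\begin{proof}
Let $V=\avol(\ol D)$. Choose an integrable metric $\ol D'\leqslant\ol D$ on $D$ with $\|\ol D-\ol D'\|\,\mathrm{vol}(D)\leqslant V/2$. Write $\ol D'=\ol A_1-\ol A_2$ with $\ol A_1,\ol A_2$ nef and $\ol D\leqslant\ol A_1$. For a small rational $s>0$, take a nef $\ol P\leqslant\ol D$ with $\ol P^{d+1}\geqslant V-s^2$. By (R3),
\[(1+s)^{d+1}V\geqslant\avol(\ol P+s\ol A_1-s\ol A_2)\geqslant V-s^2+(d+1)s\,\ol P^d\ol D'-Cs^2,\]
where $C$ is independent of $\ol P$ and $s$ because $\ol P\leqslant\ol A_1$. Hence $\ol P^d\ol D'\leqslant V+O(s)$. As $P^d\leqslant\mathrm{vol}(D)$, we get $\ol P^d\ol D\leqslant3V/2+O(s)$, which suffices.
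\end{proof}

\subsection{The superdifferential of the essential minimum}

Let $L$ be big. For a probability measure $m$ on $X_\sigma(\mathbb C)$, put
\[I_{\ol L}(m)=\sup_{f\in C^0}\Big(\mu(\ol L+f)-\int f\,dm\Big),\qquad \M(\ol L)=\{m\mid I_{\ol L}(m)=\mu(\ol L)\}.\]
The function $f\mapsto\mu(\ol L+f)$ is concave, continuous, nondecreasing, and commutes with the addition of constants. So $\M(\ol L)$ is its superdifferential at $0$. This set is nonempty, convex and weakly compact, and
\begin{equation}\label{derivative}
\partial_f\mu(\ol L):=\lim_{t\to0^+}\frac{\mu(\ol L+tf)-\mu(\ol L)}t=\min_{m\in\M(\ol L)}\int f\,dm.
\end{equation}
If $(x_n)$ is generic and $\eta_{x_n,\sigma}\to m$, then $I_{\ol L}(m)\leqslant\liminf h_{\ol L}(x_n)$. In particular the limit measures of $\ol L$ lie in $\M(\ol L)$.

\begin{lemm}\label{singleton}
If $\ol L$ has the equidistribution property, with limit measure $m$, then $\M(\ol L)=\{m\}$.
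\end{lemm}
\begin{proof}
Let $f\in C^0$. Enumerate the proper closed subsets of $X$, and choose $x_n$ outside the first $n$ of them with $h_{\ol L}(x_n)\geqslant\mu(\ol L)-n^{-2}$ and $h_{\ol L+f/n}(x_n)\leqslant\mu(\ol L+f/n)+n^{-2}$. This sequence is small and generic. Subtracting the two inequalities gives $\int f\,dm\leqslant\partial_f\mu(\ol L)$. Apply this to $\pm f$ and use \eqref{derivative}.
\end{proof}

For a nonzero section $s$ of $nL$, write $u_s=(n_\sigma/n)\log\|s\|_\sigma$.

\begin{lemm}\label{sections}
One has $\int u_s\,dm+\sum_{v\ne\sigma}(n_v/n)\log\|s\|_{v,\sup}\geqslant-I_{\ol L}(m)$.
\end{lemm}
\begin{proof}
Let $\Sigma$ be the sum over $v\neq\sigma$, and $f=\max(u_s,-R)$. Outside the zeros of $s$ we have $h_{\ol L+f}\geqslant-\Sigma$. Hence $I_{\ol L}(m)\geqslant-\Sigma-\int f\,dm$. Let $R\to\infty$.
\end{proof}

\section{Exceptional line bundles}

Embed $X$ in a projective space over $K$. Let $\ol A$ be the nef bundle $\mathcal O(1)$ with its Fubini--Study metrics, and $\omega$ its curvature at $\sigma$. Let $B(a,r)$ be the ball in $X_\sigma(\mathbb C)$ for the chordal distance $\dist(x,y)=|x\wedge y|/|x||y|$. Put $B'(a,r)=B(a,r)\cup B(\bar a,r)$ if $\sigma$ is real, and $B'(a,r)=B(a,r)$ otherwise.

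For each small $\delta>0$, fix a maximal set of points $a_1,\dots,a_N$ with $a_j\notin B'(a_i,\delta)$ for $i\ne j$. The sets $B'(a_i,\delta)$ cover $X_\sigma(\mathbb C)$. Fix also a partition of unity $\rho_1,\dots,\rho_N\in C^0$ with $\rho_i$ supported in $B'(a_i,2\delta)$, and put
\[\rho(y)=\sum_iy_i\rho_i\qquad(y\in\mathbb R^N).\]
By comparison of volumes there is $\kappa\geqslant1$, independent of $\delta$, such that $N\leqslant\kappa\delta^{-2d}$ and every $B'(x,3\delta)$ contains at most $\kappa$ of the $a_i$.

\subsection{Functions of bounded energy}

This subsection is purely analytic. Let $S$ be a closed positive current of bidimension $(1,1)$ on $X_\sigma(\mathbb C)$, and set
\[\nu=\omega\wedge S,\qquad\En(\psi)=\int d\psi\wedge d^c\psi\wedge S.\]
We say that a probability measure $m$ has \emph{finite energy} for $S$ if there are $a>0$ and $C$ such that
\begin{equation}\label{energy}
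\Big|a\int\phi\,dm-\int\phi\,d\nu\Big|\leqslant C\,\En(\phi)^{1/2}
\end{equation}
for every smooth real function $\phi$, invariant or not. For $h\in C^0$ we then put
\[\|h\|_*=\sup\Big\{\int h\psi\,dm\ \Big|\ \psi\in C^\infty,\ \|\psi\|\leqslant1,\ \En(\psi)\leqslant1\Big\}.\]

\begin{lemm}\label{hardy}
For $x\in X_\sigma(\mathbb C)$ and $0<r\leqslant1/e$, let
\[w=w_{x,r}=\frac{\log(\dist(\cdot,x)^2+r^2)}{2\log(1/r)}.\]
Then $|w|\leqslant1$, and there is $C$, independent of $x$ and $r$, such that for all smooth $\psi$
\[\int\psi^2\,dw\wedge d^cw\wedge S+\frac1{r^2\log(1/r)}\int_{B(x,r)}\psi^2\,d\nu\leqslant C\Big(\En(\psi)+\int\psi^2\,d\nu\Big).\]
\end{lemm}
\begin{proof}
The bound $|w|\leqslant1$ is clear. In unitary affine coordinates centred at $x$,
\[\omega+dd^cw\geqslant\frac{dd^c\log(r^2+(1+r^2)|z|^2)}{2\log(1/r)}.\]
The right side is semipositive, and on $B(x,r)$ it is at least a fixed positive multiple of $\omega/(r^2\log(1/r))$. By Stokes' formula and the Cauchy--Schwarz inequality,
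\begin{align*}
\int\psi^2e^w(dw\wedge d^cw+dd^cw)\wedge S&=-2\int\psi e^w\,d\psi\wedge d^cw\wedge S\\
&\leqslant\frac12\int\psi^2e^w\,dw\wedge d^cw\wedge S+2e\,\En(\psi).
\end{align*}
Adding $\int\psi^2e^w\,d\nu$ to both sides gives the result.
\end{proof}

\begin{prop}\label{noise}
Suppose that $m$ has finite energy for $S$. There is a function $\varepsilon(\delta)$, tending to $0$ with $\delta$, such that
$\Ex\|\rho(\xi)\|_*\leqslant\varepsilon(\delta)$
for every orthonormal family $\xi=(\xi_1,\dots,\xi_N)$ of random variables on a finite probability space.
\end{prop}
\begin{proof}
For each outcome choose $\psi\in C^\infty$ with $\|\psi\|\leqslant1$ and $\En(\psi)\leqslant1$, and put $\psi_i=\Ex(\xi_i\psi)$. By Bessel's inequality, $\sum\psi_i^2\leqslant1$ and $\sum\En(\psi_i)\leqslant1$. Let $w_i=w_{a_i,\delta}$ and $\Phi=\sum(w_i\psi_i)^2$. For $\delta\leqslant1/5$ we have $w_i\leqslant-1/2$ on $B(a_i,2\delta)$. Using the invariance of $m$ and $\psi_i$ when $\sigma$ is real, we obtain
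\[\Big(\Ex\int\rho(\xi)\psi\,dm\Big)^2=\Big(\int\sum_i\rho_i\psi_i\,dm\Big)^2\leqslant\int\sum_i\rho_i\psi_i^2\,dm\leqslant8\int\Phi\,dm.\]
It remains to show that $\int\Phi\,dm\to0$, uniformly in the choices.

By the Cauchy--Schwarz inequality and Lemma \ref{hardy}, $\En(\Phi)\leqslant4\sum\En(w_i\psi_i)$ is bounded. Fix $r\leqslant1/e$. Outside $B(a_i,r)$ we have $|w_i|\leqslant\log r/\log\delta$. So the same lemma gives
\[\int\Phi\,d\nu\leqslant C\big(r^2\log(1/r)+(\log r/\log\delta)^2\big).\]
As $r$ is arbitrary, $\int\Phi\,d\nu\to0$ uniformly.

The linear form in \eqref{energy} is represented by a vector of the Hilbert space obtained by completing the smooth functions for $\En$. Given $\eta>0$, approximate this vector within $\eta$ by a smooth function $h$. By Stokes' formula,
\[a\int\Phi\,dm\leqslant\int\Phi\,(\omega-dd^ch)\wedge S+\eta\,\En(\Phi)^{1/2}\leqslant C_\eta\int\Phi\,d\nu+\eta\,\En(\Phi)^{1/2}.\]
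Let $\delta\to0$, and then $\eta\to0$.
\end{proof}

\subsection{The current of an exceptional bundle}

\begin{prop}\label{flexible}
Let $\ol L$ be exceptional and $b\in C^0$. There are $m\in\M(\ol L)$ and a closed positive current $S$ of bidimension $(1,1)$ such that:
\begin{enumerate}[1)]
\item $\int b\,dm\leqslant\partial_b\mu(\ol L)+2d+1$;
\item $m$ has finite energy for $S$;
\item for every nonnegative $g\in C^0$, there is $m'\in\M(\ol L)$ with $\|m'-gm\|\leqslant10\|g-1\|_*$.
\end{enumerate}
\end{prop}
\begin{proof}
Adding a constant, we may assume that $\mu(\ol L)=0$.

1) For rational $t\in(0,1]$, the bundle $\ol D_t=\ol L+tb-\mu(\ol L+tb)+t$ has essential minimum $t$, so it is big. Let $\ol P_t\leqslant\ol D_t$ be given by Lemma \ref{orth}. Put $\ell_t(\ol M)=\ol P_t^d\ol M/P_t^d$, and let $m_t$ be the image on $X_\sigma(\mathbb C)$ of the probability measure $c_1(\ol P_t)_\sigma^d/P_t^d$. Then $\ell_t(f)=\int f\,dm_t$ for $f\in C^0$. By (R1),
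\begin{equation}\label{lower}
\ell_t(\ol M)\geqslant\mu(\ol M)\quad\text{whenever $M$ is big}.
\end{equation}
Together with (R3), this gives
\begin{equation}\label{sandwich}
t\leqslant\ell_t(\ol D_t)\leqslant2\ell_t(\ol P_t)\leqslant2(d+1)t.
\end{equation}
Hence $0\leqslant\ell_t(\ol L)=O(t)$ and $\int b\,dm_t\leqslant\mu(\ol L+tb)/t+2d+1$. Let $t\to0$ along a sequence for which $m_t$ converges to a measure $m$. Applying \eqref{lower} to $\ol L+f$ shows that $m\in\M(\ol L)$, and 1) holds.

2) For integrable bundles on modifications, put
\[\deg_tM=t\,P_t^{d-1}M/P_t^d,\qquad q_t(\ol M,\ol N)=t\,\ol P_t^{d-1}\ol M\,\ol N/P_t^d.\]
Let $\ol Q$ be nef, $\alpha=\deg_tQ$ and $\ol E=(\alpha/t)\ol P_t-\ol Q$, so that $\deg_tE=0$. By (R4) and \eqref{sandwich},
\[0\geqslant q_t(\ol E,\ol E)=\alpha^2\ell_t(\ol P_t)/t-2\alpha\ell_t(\ol Q)+q_t(\ol Q,\ol Q)\geqslant\alpha^2/2-2\alpha\ell_t(\ol Q).\]
Therefore
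\begin{equation}\label{hodge}
\deg_tQ\leqslant4\ell_t(\ol Q),\qquad-q_t(\ol E,\ol E)\leqslant8\ell_t(\ol Q)^2.
\end{equation}

Take $\ol Q=\ol A$. Applying \eqref{lower} to $k\ol L-\ol A$, with $kL-A$ big, shows that $\ell_t(\ol A)$ is bounded. So $a_t=\deg_tA$ is bounded too. Let $S_t$ be the image on $X_\sigma(\mathbb C)$ of the current $t\,c_1(\ol P_t)_\sigma^{d-1}/P_t^d$; its mass is $a_t$. After extraction, $S_t\to S$ and $a_t\to a$.

We claim that $a>0$. Fix $e_0>0$ with $A-e_0L$ ample. By Siu's inequality \cite[Theorem 2.2.15]{La}, $P_t-rA$ is big for $r=t/(2da_t)$, and hence so is $P_t-re_0L$. Moreover $\ol P_t\leqslant\ol L+(2\|b\|+1)t$. If $a=0$, then (R5) would show that $\ol L$ is not exceptional.

For $\phi\in C^\infty$ we have
\[q_t(\ol E,\phi)=a_t\int\phi\,dm_t-\int\phi\,\omega\wedge S_t,\qquad q_t(\phi,\phi)=-\frac1{n_\sigma}\int d\phi\wedge d^c\phi\wedge S_t.\]
The form $q_t$ is negative semidefinite on the kernel of $\deg_t$. The Cauchy--Schwarz inequality and \eqref{hodge} thus give \eqref{energy} in the limit. When $\sigma$ is real, $m$, $\nu$ and $\En$ are invariant under conjugation, so \eqref{energy} extends to all smooth $\phi$ by averaging.

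3) Let $f\in C^0$ with $\|f\|\leqslant1$, and put $c=\partial_f\mu(\ol L)\in[-1,1]$. By \eqref{derivative} and the Hahn--Banach theorem, it suffices to prove that
\begin{equation}\label{goal}
c\leqslant\int fg\,dm+10\|g-1\|_*.
\end{equation}
Let $0<\eta<1$. For some $\tau>0$, the bundles $\ol L+\tau\eta$ and $\ol L+\tau(f-c+\eta)$ have positive essential minimum. For a suitable $n$, their $n$-th multiples then have nonzero effective sections $s_0$ and $s_1$. Put $u_i=u_{s_i}/\tau$, computed with the metric of $\ol L$. By Lemma \ref{sections},
\begin{equation}\label{bounds}
u_0\leqslant\eta,\qquad u_1\leqslant f-c+\eta,\qquad\int u_0\,dm\geqslant0,\qquad\int u_1\,dm\geqslant0.
\end{equation}
In particular, $U=\{s_0s_1\ne0\}$ has full measure for $m$.

Let $\chi$ be a smooth function with $\chi(x)=x$ on $[-1,1]$, $0\leqslant\chi'\leqslant1$, and $\chi'=0$ outside $[-2,2]$. On $U$, put
\[u=u_1-u_0+c,\qquad\psi=\chi(u),\qquad\zeta=\eta-u_0\geqslant0.\]
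By \eqref{bounds}, $u\leqslant f+\zeta$, $\int\zeta\,dm\leqslant\eta$ and $\int u\,dm\geqslant c-\eta$. As $\psi\geqslant\min(u,1)\geqslant u-\zeta$, we get
\begin{equation}\label{psi}
\psi\leqslant f+\zeta,\qquad\int\psi\,dm\geqslant c-2\eta.
\end{equation}

We now bound the energy of $\psi$. On a modification, $s_1/s_0$ is a morphism to $\mathbb P^1$. Let $\ol Q$ be the pull-back of $\mathcal O(1)$ with the metrics of the Weil height. It is nef. The canonical section of $n(\ol L+3\tau)-\ol Q$ has norm $\max(\|s_0\|,\|s_1\|)\leqslant1$ at every place, the norms being those of $n(\ol L+3\tau)$. So \eqref{hodge} gives $\limsup\deg_tQ\leqslant12n\tau$. With $\varrho=n_\sigma/(n\tau)$, the form $d\psi\wedge d^c\psi$ is the pull-back of the form associated in the same way with $\chi(\varrho\log|z|+c)$. The latter is a smooth semipositive form on $\mathbb P^1(\mathbb C)$, of mass $\varrho\int\chi'^2\leqslant4\varrho$. Hence
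\[\int_Ud\psi\wedge d^c\psi\wedge S\leqslant\limsup_{t\to0}4\varrho\deg_tQ\leqslant48.\]

To obtain a function smooth on all of $X_\sigma(\mathbb C)$, let $w=\log\|s_0s_1\|$ for a smooth metric, and $\theta_R=\theta(w/R)$. Here $\theta$ is smooth and nondecreasing, equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. Let $k$ vanish near $-\infty$ and satisfy $k''=\theta'^2$. From $\int dd^c(Rk(w/R))\wedge S=0$ we get
\[R\,\En(\theta_R)=-\int_Uk'(w/R)\,dd^cw\wedge S=O(1).\]
So for large $R$ the function $\theta_R\psi\in C^\infty$ has energy at most $100$ and sup norm at most $2$. Letting $R\to\infty$ gives $|\int(g-1)\psi\,dm|\leqslant10\|g-1\|_*$. By \eqref{psi},
\[c-2\eta\leqslant\int g\psi\,dm+10\|g-1\|_*\leqslant\int gf\,dm+\eta\|g\|+10\|g-1\|_*.\]
Letting $\eta\to0$ proves \eqref{goal}.
\end{proof}

\subsection{Singular measures}

\begin{prop}\label{singular}
Let $\ol L$ be exceptional. For every probability measure $\lambda$, the measures singular to $\lambda$ form a dense $G_\delta$ subset of $\M(\ol L)$. Moreover $\M(\ol L)$ contains a Cantor set of pairwise singular measures. In particular it has infinite dimension.
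\end{prop}
\begin{proof}
Let $\langle m,\lambda\rangle$ be the mass of $\min(m,\lambda)$. It is the infimum of $\int(1-f)\,dm+\int f\,d\lambda$ over the continuous, or equivalently Borel, functions $0\leqslant f\leqslant1$. So it is upper semicontinuous in $(m,\lambda)$, and it vanishes exactly on singular pairs. It is nondecreasing and subadditive in $m$. Let $\mathcal N$ be the set of weak limits of sequences $m_k\in\M(\ol L)$ with $\langle m_k,\lambda\rangle\to0$. This set is closed and convex.

Let $b\in C^0$ and let $m$ be given by Proposition \ref{flexible}. We show that $m\in\mathcal N$. Fix $0<p<1$. Let $y_1,\dots,y_N$ be independent, equal to $1/p$ with probability $p$ and to $0$ otherwise, and put $g=\rho(y)$. Then $\Ex\lambda(\{g>0\})\leqslant\kappa p$, and $\Ex\|g-1\|_*\leqslant p^{-1/2}\varepsilon(\delta)$ by Proposition \ref{noise}. For each $\delta$, some outcome $g_\delta$ exceeds neither bound by more than a factor $3$. Proposition \ref{flexible} gives $m_\delta\in\M(\ol L)$ with $\|m_\delta-g_\delta m\|\to0$ as $\delta\to0$. Thus $\limsup\langle m_\delta,\lambda\rangle\leqslant3\kappa p$. Since $\|g_\delta-1\|_*\to0$, testing against smooth functions shows that $m_\delta\to m$. As $p$ is arbitrary, $m\in\mathcal N$.

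It follows that $\min_{m\in\mathcal N}\int b\,dm\leqslant\partial_b\mu(\ol L)+2d+1$ for all $b$. Replacing $b$ by large multiples removes the constant, so $\mathcal N=\M(\ol L)$ by \eqref{derivative}. The open sets $\{\langle\cdot,\lambda\rangle<1/k\}$ are therefore dense in $\M(\ol L)$, and Baire's theorem gives the first assertion.

Taking $\lambda\in\M(\ol L)$, we see that this convex set is not a point, so it has no isolated point. The singular pairs form a dense $G_\delta$ subset of $\M(\ol L)^2$. By Mycielski's theorem \cite[Theorem 19.1]{Ke}, such a subset contains all pairs of distinct points of some Cantor set.
\end{proof}

\section{Perturbation of a compact family}

In this section we prove the first part of Theorem \ref{A}. Fix a big line bundle $L$. Let $\xi_1,\dots,\xi_N$ be independent uniform signs, and put $c=1/(2\kappa)$. For $j\geqslant1$, let $Z_j$ be the closed set of adelic metrics $\ol D$ on $L$ such that
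\begin{equation}\label{Zj}
\Ex\,\mu(\ol D+t\rho(\xi))\leqslant\mu(\ol D)-ct\qquad\text{for all $t>0$ and all $\delta\leqslant1/j$}.
\end{equation}

\begin{lemm}\label{cover}
Every exceptional $\ol D$ belongs to some $Z_j$.
\end{lemm}
\begin{proof}
Apply Proposition \ref{flexible} with $b=0$ and $g=1-\rho(\xi)$. As $\|\rho(\xi)\|\leqslant1$, we get
\[\frac{\mu(\ol D+t\rho(\xi))-\mu(\ol D)}t\leqslant\int\rho(\xi)(1-\rho(\xi))\,dm+10\|\rho(\xi)\|_*.\]
The expectation of the right side is at most $-\int\sum\rho_i^2\,dm+10\varepsilon(\delta)\leqslant-2c+10\varepsilon(\delta)$.
\end{proof}

Fix a compact family $\mathcal C$ of metrics on $L$, and $0<\epsilon\leqslant1$. We shall move $\mathcal C$ off $Z_j$ by a function of norm at most $2\epsilon$.

\subsection{Concentration on small balls}

We first lower the height near the points $a_i$, in order to spread the measures over many small balls. The radius below is modelled on the critical size of holes in homogenization theory \cite{CM}. Given $\gamma>0$, put $r=\exp(-\gamma/\delta^2)$. Let $W_i$ be the closure of $B'(a_i,2r)$, and $W=\bigcup W_i$. Choose $\beta\in C^0$ with $0\leqslant\beta\leqslant1$, equal to $1$ on each $B'(a_i,r)$ and to $0$ outside $W$. Put
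\[\mathcal D_\delta=\{\ol L-\epsilon\beta+h\mid\ol L\in\mathcal C,\ h\in C^0,\ \|h\|\leqslant\epsilon/8\}.\]

\begin{lemm}\label{wells}
There is $\gamma>0$ such that, for all small $\delta$ and all $\ol D\in\mathcal D_\delta$, every $m\in\M(\ol D)$ is supported on $W$.
\end{lemm}
\begin{proof}
Write $\ol D=\ol L-\epsilon\beta+h$ and let $\alpha<\mu(\ol D)$. By (R1), a multiple of $\ol D-\alpha$ has a nonzero effective section $s$. The function $u=u_s+\alpha$, computed with the metric of $\ol L$, satisfies $u\leqslant-\epsilon\beta+h$. By compactness, finitely many smooth metrics approximate the metrics at $\sigma$ of all members of $\mathcal C$. Using one of them gives a function $u'$ with $|u-u'|\leqslant\epsilon/8$ and $dd^cu'\geqslant-C_0\omega$, where $C_0$ depends only on $\mathcal C$ and $\epsilon$.

The maximum of $u'$ is attained within distance $\delta$ of a point $a$ with $\beta=1$ on $B(a,r)$. Take coordinates $z$ from a fixed finite atlas, centred at $a$, with $|z|/C\leqslant\dist(\cdot,a)\leqslant C|z|$. The function $u'-\max u'+C_1|z|^2$ is plurisubharmonic for some $C_1$ depending only on $C_0$ and the atlas. Its maximum $M(R)$ on $\{|z|\leqslant R\}$ is thus a convex function of $\log R$. We have $M(C\delta)\geqslant0$ and $M(eC\delta)\leqslant C_2\delta^2$, with $C_2=e^2C^2C_1$. For small $\delta$ it follows that
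\[M(r/2C)\geqslant-C_2\delta^2\log(2C^2\delta/r)\geqslant-C_2\gamma.\]
Take $\gamma=\epsilon/(16C_2)$. For small $\delta$ we get $\max u'\leqslant\sup_{B(a,r)}u'+\epsilon/8$. Since $u\leqslant-7\epsilon/8$ on $B(a,r)$, this gives $u\leqslant-\epsilon/2$ everywhere.

Let $\phi\in C^0$ vanish exactly on $W$, with $0\leqslant\phi\leqslant\epsilon/4$. Then $u\leqslant-\epsilon\beta+h-\phi$ everywhere, so $\mu(\ol D-\phi)\geqslant\alpha$. As $\alpha$ is arbitrary, $\mu(\ol D)\leqslant\mu(\ol D-\phi)\leqslant\mu(\ol D)-\int\phi\,dm$. Hence $\int\phi\,dm=0$.
\end{proof}

We keep this value of $\gamma$.

\begin{lemm}\label{spread}
For every $\eta>0$ there is $p>0$ with the following property. If $\delta$ is small, $\ol D\in\mathcal D_\delta$, $m\in\M(\ol D)$, and $J$ is a set of at most $p\delta^{-2d}$ indices, then
$\sum_{i\in J}\int\rho_i\,dm\leqslant\eta$.
In particular $\max_i\int\rho_i\,dm\to0$ as $\delta\to0$, uniformly in $\ol D$ and $m$.
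\end{lemm}
\begin{proof}
Fix an adelic metric $\ol L_0$ on $L$ which is big and is smooth at $\sigma$. There is $V>0$ such that $n\ol L_0$ has more than $\exp(Vn^{d+1})$ effective sections for all large $n$. There is also $H\geqslant0$, independent of $\delta$, $\ol D$ and $m$, with
\[I_{\ol L_0}(m)\leqslant\mu(\ol L_0)+2\|\ol D-\ol L_0\|\leqslant H.\]
For small $\delta$, the support of each $\rho_i$ meets at most $\kappa$ of the sets $W_k$. By Lemma \ref{wells}, it suffices to bound the mass of $W_I=\bigcup_{i\in I}W_i$ when $|I|\leqslant\kappa p\delta^{-2d}$.

Let $T\geqslant1$ and $n=\lfloor\gamma/(T\delta^2)\rfloor$. For small $\delta$, the integer $n$ is large, $r\leqslant e^{-nT}$ and $|I|\leqslant\kappa p(2nT/\gamma)^d$. The unit disc is covered by at most $e^{3nT}$ sets of diameter $e^{-nT}$. Choose $p$ with $3T\kappa p(2T/\gamma)^d\leqslant V$. By the box principle, there are two distinct effective sections of $n\ol L_0$ whose difference $s$ satisfies $\|s(a_i)\|_\sigma\leqslant e^{-nT}$ for all $i\in I$. The norm of $s$ is at most $2$ at the archimedean places and at most $1$ at the others. By Cauchy's estimate, $\|s\|_\sigma\leqslant e^{n(C_3-T)}$ on $W_I$, where $C_3$ depends only on $\ol L_0$. Lemma \ref{sections} now gives
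\[-H\leqslant(\log2)/n-n_\sigma(T-C_3)\,m(W_I).\]
It remains to take $T\geqslant C_3+(H+1)/(n_\sigma\eta)$.
\end{proof}

\subsection{A random perturbation}

\begin{prop}\label{avoid}
For every $j$ there is $f\in C^0$ with $\|f\|\leqslant2\epsilon$ and $(\mathcal C+f)\cap Z_j=\varnothing$.
\end{prop}
\begin{proof}
Let $p\leqslant1$ be given by Lemma \ref{spread} for $\eta=c/4$. Fix an integer $M\geqslant8\kappa/p$ and put $t=\epsilon/(8(M+1))$. Choose a finite set $\mathcal C_0\subset\mathcal C$ such that every member of $\mathcal C$ is within $ct/8$ of $\mathcal C_0$. These choices do not depend on $\delta$. For $y\in\{0,\dots,M+1\}^N$ put
\[f_y=-\epsilon\beta+t\rho(y).\]
Then $\|f_y\|\leqslant2\epsilon$ and $\mathcal C+f_y\subset\mathcal D_\delta$.

Let $Y$ be uniform in $\{1,\dots,M\}^N$ and independent of $\xi$. Fix $\ol L\in\mathcal C_0$ and put
\[\Delta=\big(\mu(\ol L+f_Y)-\mu(\ol L+f_{Y+\xi})\big)/t\leqslant1.\]
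We claim that $\Pr(\Delta\geqslant c/2)\to0$ as $\delta\to0$.

Condition on $Y+\xi=y$, and let $J=\{i\mid y_i\in\{0,1,M,M+1\}\}$. The signs $\xi_i$ remain independent, and they remain uniform for $i\notin J$. Each index lies in $J$ independently with probability $2/M$. So $|J|\leqslant p\delta^{-2d}$ outside a set of values $y$ whose probability tends to $0$. For the other values of $y$, pick $m\in\M(\ol L+f_y)$ and put $m_i=\int\rho_i\,dm$. Since $f_Y=f_y-t\rho(\xi)$, the definition of $\M$ and Lemma \ref{spread} give
\[\Delta\leqslant-\sum_i\xi_im_i\leqslant\frac c4-\sum_{i\notin J}\xi_im_i.\]
The last sum has conditional mean $0$ and conditional variance at most $\max_im_i$, which tends to $0$ uniformly. Chebyshev's inequality proves the claim.

Now condition on $Y$ instead. We have $\Ex(\Delta\mid Y)\leqslant c/2+\Pr(\Delta\geqslant c/2\mid Y)$. So $\Ex(\Delta\mid Y)<3c/4$ with probability tending to $1$. For small $\delta\leqslant1/j$, some value $y$ of $Y$ satisfies this for all $\ol L\in\mathcal C_0$. As $\mu$ is $1$-Lipschitz, we then have
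\[\Ex\,\mu(\ol L+f_y+t\rho(\xi))>\mu(\ol L+f_y)-ct\qquad\text{for all }\ol L\in\mathcal C.\]
Thus no $\ol L+f_y$ satisfies \eqref{Zj}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}, part 1)]
For a compact family $\mathcal C$, the set of $f\in C^0$ with $(\mathcal C+f)\cap Z_j=\varnothing$ is open. It is dense by Proposition \ref{avoid}, applied to the translates of $\mathcal C$ and to all $\epsilon$. Intersect these sets over $j$ and over the countably many families, and use Lemma \ref{cover}.
\end{proof}

\section{Applications}

Fix a sequence $(e_i)_{i\geqslant1}$ in $C^\infty$ whose span is dense in $C^0$. For a finite set $J$ of indices and $w\in\mathbb R^J$, write $e(w)=\sum_{i\in J}w_ie_i$.

\subsection{Smooth perturbations}

We combine Proposition \ref{singular} with a classical argument on the singular points of convex functions (compare \cite{Za}).

\begin{proof}[Proof of Theorem \ref{A}, part 2)]
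It suffices to treat one compact family $\mathcal C$. Let $k$ be an integer larger than its Hausdorff dimension. If $\ol D$ is exceptional, then $\M(\ol D)$ has infinite dimension. So for some set $J$ of $k$ indices, its image under $m\mapsto(\int e_i\,dm)_{i\in J}$ contains a Euclidean ball with rational centre $y$ and rational radius $r>0$. Hence $\ol D$ lies in the closed set $Z=Z(J,y,r)$ defined by
\[\mu(\ol D+e(w))\leqslant\mu(\ol D)+y\cdot w-r|w|\qquad\text{for all }w\in\mathbb R^J.\]
There are countably many such sets. It remains to show that the closed set of $f\in C^\infty$ with $(\mathcal C+f)\cap Z\ne\varnothing$ has empty interior.

Fix $f$, and suppose that $\ol L+f+e(w)$ and $\ol L'+f+e(w')$ lie in $Z$, with $\ol L,\ol L'\in\mathcal C$. Apply the defining inequality to the first with the vector $w'-w$ and to the second with $w-w'$, and add. As $\mu$ is $1$-Lipschitz, we get $r|w-w'|\leqslant\|\ol L-\ol L'\|$. So the set of $w$ for which $\mathcal C+f+e(w)$ meets $Z$ is a Lipschitz image of a subset of $\mathcal C$. It has measure zero in $\mathbb R^J$, and therefore omits arbitrarily small $w$.
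\end{proof}

\subsection{Limit measures}

Theorem \ref{C} is a special case of the following statement.

\begin{prop}\label{dense}
Let $L$ be big and $I_{\ol L}(m)<\infty$. There are $f_k\in C^\infty$ such that $\ol L+f_k$ has the equidistribution property and its limit measure $m_k$ tends to $m$. If $m\in\M(\ol L)$, one can take $f_k\to0$ in $C^\infty$.
\end{prop}
\begin{proof}
Fix $k$. By part 2) of Theorem \ref{A}, there is an arbitrarily small $f\in C^\infty$, with $\|f\|\leqslant1$, such that $\ol L+f+e(w)$ has the equidistribution property for all $w\in\mathbb R^k$. The function
\[w\longmapsto\mu(\ol L+f+e(w))-\int e(w)\,dm-|w|^2/k\]
is at most $I_{\ol L}(m)+\|f\|-|w|^2/k$, and its value at $0$ is at least $\mu(\ol L)-\|f\|$. It thus attains its maximum at a point $w$ with
\[|w|^2\leqslant k\big(I_{\ol L}(m)-\mu(\ol L)+2\|f\|\big).\]
Put $f_k=f+e(w)$. By Lemma \ref{singleton} and \eqref{derivative}, the partial derivatives at $w$ exist. Their vanishing reads
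\[\int e_i\,dm_k-\int e_i\,dm=2w_i/k=O(k^{-1/2})\qquad(i\leqslant k).\]
Hence $m_k\to m$. If $m\in\M(\ol L)$, then $|w|^2\leqslant2k\|f\|$, so $f_k$ is as small as we wish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Proposition \ref{singular}, it suffices to show that every $m\in\M(\ol L)$ is a limit measure. Take $f_k\to0$ as in Proposition \ref{dense}. Choose $x_k$ far out in a small generic sequence for $\ol L+f_k$, and outside the first $k$ proper closed subsets of $X$. We can arrange that $\eta_{x_k,\sigma}\to m$ and $h_{\ol L+f_k}(x_k)-\mu(\ol L+f_k)\to0$. The sequence $(x_k)$ is then generic and small for $\ol L$.
\end{proof}

\begin{exem}\label{example}
Give $\mathcal O(1)$ on $\mathbb P^1_{\mathbb Z}$ a smooth metric whose Green function for the point $\infty$ is nonnegative and vanishes for $|z|\leqslant2$. The height is nonnegative on $\mathbb A^1(\ol{\mathbb Q})$. It vanishes at $\zeta_n$ and at $1+\zeta_n$, where $\zeta_n$ is a primitive $n$-th root of unity. These two sequences have different limit measures, so this bundle $\ol L$ is exceptional. Writing $\ol L=(\ol L-f)+f$, we see that no continuous $f$ works for all continuous metrics, and no smooth $f$ works for all smooth metrics.

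Now add to the Green function at a prime $p$ a nonnegative continuous function vanishing only at the Gauss point. Both sequences remain small, since they equidistribute towards this point. So the new bundle is still exceptional, although all its small generic sequences have the same limit at $p$. Theorem \ref{B} therefore fails at finite places.
\end{exem}

\begin{rema}
If $X$ is only geometrically integral, our results apply to a resolution of singularities. Theorem \ref{B} then holds on $X$ itself, because by Lemma \ref{sections} the limit measures give no mass to the exceptional locus.
\end{rema}

\begin{rema}
Theorem \ref{A} shows that the domain of differentiability of $\widehat\mu_{\max}^\pi$ contains arbitrarily small translates of every compact family. It does not decide whether a prescribed metric lies in this domain. In particular, we do not know whether the N\'eron--Tate height has the equidistribution property on every subvariety of an abelian variety. By Theorem \ref{B}, it would suffice to find one measure to which no limit measure is singular.
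\end{rema}

\end{document}
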